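\documentclass[fontsize=12pt,a4paper,headings=normal,
twoside=false,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\fNW}{\mathbf{NW}}
\newcommand{\fNE}{\mathbf{NE}}
\newcommand{\fSW}{\mathbf{SW}}
\newcommand{\fSE}{\mathbf{SE}}
\DeclareMathOperator{\clos}{clos}
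\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\LARGE Sturm 3-ball global attractors:\\
Short proofs for templates and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fiedler and Rocha on the parabolic equation
$$u_t=u_{xx}+f(x,u,u_x)\,,\qquad 0<x<1\,,$$
with Neumann boundary conditions and hyperbolic equilibria: the Thom-Smale complexes of its 3-ball global attractors are exactly the 3-cell templates.

We build the two boundary orders of a template by inserting one face at a time, and we recover the complex from these orders by zero number dropping. Instead of a general criterion for heteroclinic orbits, we only use that neighbors in a boundary order are connected. The classification of planar attractors is not needed.

We also give short derivations of the classification of examples. There are 31 Sturm 3-balls with at most 13 equilibria, two Sturm tetrahedra, five octahedra, and seven cubes. For icosahedra and dodecahedra we determine all positions of poles and meridians.
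\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

We consider the equation
\begin{equation}\label{eq:pde}
u_t=u_{xx}+f(x,u,u_x)
\end{equation}
for $0<x<1$, with Neumann boundary conditions. Throughout, $f\in C^2$ is dissipative, the phase space embeds into $C^1$, and all equilibria are hyperbolic. The semiflow is gradient-like. Its global attractor $\cA_f$, the \emph{Sturm attractor}, is the disjoint union of the unstable manifolds $W^u(v)$ of the $N$ equilibria $v$. Let $i(v)=\dim W^u(v)$ be the Morse index, and write $v\leadsto w$ if a heteroclinic orbit runs from $v$ to $w$. We call $\cA_f$ a \emph{Sturm 3-ball} if $\cA_f=\clos W^u(\cO)$ for an equilibrium with $i(\cO)=3$.

The \emph{zero number} $z(\varphi)$ counts the sign changes of $\varphi$. The notation $z(\varphi)=j_\pm$ records, in addition, that $\pm\varphi(0)>0$. For $\iota\in\{0,1\}$, the \emph{boundary order} $h^f_\iota$ lists the equilibria by increasing value at $x=\iota$. We write $v<_\iota w$ for this order. The \emph{Sturm permutation} is $\sigma_f=(h_0^f)^{-1}\circ h_1^f$. The difference of two distinct equilibria has only simple zeros, and none at the boundary. Hence $z(v-w)$ is odd if, and only if, the two boundary orders disagree on $v,w$. Also, $z(w-v)=0_+$ means that $v<w$ pointwise.

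We use four published facts. They hold for Sturm attractors of any dimension.

\textbf{(S1) Nodal property} \cite{an88}. The zero number of the difference of two distinct solutions does not increase with time. It drops strictly at any multiple zero. By the Neumann condition, this includes any zero at $x=0$ or $x=1$.

\textbf{(S2) Cell structure} \cite{he85,firo14,firo15}. The manifolds $W^u(v)$ are the open cells of a regular cell complex $\cC_f$, the \emph{Thom-Smale complex}. The cell of $w$ lies in $\partial W^u(v)$ if, and only if, $v\leadsto w$. In that case $z(w-v)<i(v)$. For $0\le j<i(v)$ put
\begin{equation}\label{eq:hemi}
\Sigma^j_\pm(v):=\bigcup\,\{W^u(w)\mid v\leadsto w,\ z(w-v)=j_\pm\}\,.
\end{equation}
The union of the sets $\Sigma_\pm^k(v)$ with $k\le j$ is a subcomplex and a $j$-sphere. The sphere for $j-1$ divides it into the two open hemispheres $\Sigma^j_\pm(v)$. The notation is that of \cite[proposition~3.1]{firo3d-1}; this is the setting in which theorem~\ref{thm:main} below is formulated.

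\textbf{(S3) Meanders} \cite{furo91,firo99}. Let $h_0,h_1$ be two total orders of a set of odd size. Join $h_0(j)$ to $h_0(j+1)$ by an arc, called \emph{upper} for odd $j$ and \emph{lower} for even $j$. Two arcs \emph{cross} if their end points alternate in $h_1$. Define \emph{Morse numbers} by $i_1=0$ and
\begin{equation}\label{eq:morse}
i_{j+1}-i_j=(-1)^{j+1}\sign\big(h_1^{-1}h_0(j+1)-h_1^{-1}h_0(j)\big)\,.
\end{equation}
Then $h_0^{-1}\circ h_1=\sigma_f$ for some $f$ if, and only if, the two orders have the same first and the same last element, no two upper arcs cross, no two lower arcs cross, and all $i_j\geq 0$. In that case $i_j=i(h_0^f(j))$.

\textbf{(S4) Boundary neighbors} \cite{furo91,firo96}; see also \cite[section~2]{firo23}. Let $v,w$ be neighbors in one boundary order. Then their Morse indices differ by one, and the equilibrium of higher index connects to the other. Moreover $z(v-w')=z(w-w')$ for every third equilibrium $w'$ which is not between $v$ and $w$ in the other boundary order.

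We identify equilibria with their cells. Cells of dimension $0,1,2$ are \emph{vertices}, \emph{edges}, and \emph{faces}. We direct each edge $e$ of $\cC_f$ from its \emph{tail} $\Sigma^0_-(e)$ to its \emph{head} $\Sigma^0_+(e)$. Thus equilibria increase pointwise along any directed path.

The next definition is \cite[definition~1.1]{firo3d-3}, where our meridians $\bL,\bR$ are called $\mathbf{EW},\mathbf{WE}$. The poles are not counted as cells of the meridians.

\begin{defi}\label{def:template}
A \emph{3-cell template} is a finite regular cell complex $\cC$ with the following structure.
\begin{itemize}
\item[(i)] $\cC$ is the closure of one 3-cell $\cO$.
\item[(ii)] The edges are directed, without directed cycles. The \emph{pole} $\bN$ is the only vertex without incoming edge, and the \emph{pole} $\bS$ is the only vertex without outgoing edge. Two disjoint directed paths from $\bN$ to $\bS$, the \emph{meridians} $\bL$ and $\bR$, divide the boundary sphere into open \emph{hemispheres} $\bW$ and $\bE$.
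\item[(iii)] No edge of $\bW$ starts on a meridian. No edge of $\bE$ ends on a meridian.
\item[(iv)] Let $\fNW,\fNE$ be the faces of $\bW$ at the first edges of $\bL,\bR$. Let $\fSE,\fSW$ be the faces of $\bE$ at the last edges of $\bL,\bR$. Then $\fNW$ and $\fSE$ share an edge of $\bL$, and $\fNE$ and $\fSW$ share an edge of $\bR$.
\end{itemize}
\end{defi}

An isomorphism of templates is a cell-preserving homeomorphism which respects edge directions and the labels $\bL,\bR,\bW,\bE$. The main result is \cite[theorem~1.2]{firo3d-3}. We include the uniqueness statement of \cite[theorem~2.7]{firo3d-2}.

\begin{thm}\label{thm:main}
The Thom-Smale complex of any Sturm 3-ball is a 3-cell template, with
\begin{equation}\label{eq:table}
(\bN,\bS)=(\Sigma^0_-,\Sigma^0_+)\,,\quad
(\bL,\bR)=(\Sigma^1_-,\Sigma^1_+)\,,\quad
(\bW,\bE)=(\Sigma^2_-,\Sigma^2_+)\,,
\end{equation}
all taken at $\cO$. Conversely, every 3-cell template is isomorphic to the template of a Sturm 3-ball. The Sturm permutation and the isomorphism class of the template determine each other.
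\end{thm}

The substitutions $\kappa\colon u\mapsto-u$ and $\rho\colon x\mapsto 1-x$ generate the \emph{trivial equivalences}. On templates, $\rho$ exchanges the labels $\bL,\bR$. The flip $\kappa$ reverses all edges and exchanges $\bN,\bS$, and $\bL,\bR$, and $\bW,\bE$. Let $\eta$ be the smaller of the face counts of the two hemispheres, and $\delta$ the edge distance of the poles. The second theorem collects the classification results of \cite[sections~6 and~7]{firo3d-3}.

\begin{thm}\label{thm:examples}
Count Sturm 3-balls by their Sturm permutations, up to trivial equivalences.
\begin{itemize}
\item[(i)] There are 31 Sturm 3-balls with at most 13 equilibria: $1,2,7,21$ for $N=7,9,11,13$, respectively.
\item[(ii)] There are two Sturm tetrahedra, five octahedra, and seven cubes, as listed in table~\ref{tbl:platonic}.
\item[(iii)] For icosahedra, exactly the pairs $(\eta,\delta)=(1,1),(2,1)$ occur. If $\eta=2$, the common edge of the two faces in the smaller hemisphere joins the poles.
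\item[(iv)] For dodecahedra, exactly the pairs $(\eta,\delta)=(1,1),(1,2),(2,2)$ occur. If $\eta=2$, the meridians have three and five edges, and the common edge of the two faces in the smaller hemisphere lies on the path of length two between the poles.
\end{itemize}
\end{thm}

The only earlier proof of theorem~\ref{thm:main} known to us occupies the two papers \cite{firo3d-1,firo3d-2}. It builds on the planar classification \cite{firo09,firo08} and passes through a separate class of 3-meander templates. To identify the resulting attractor it uses a surgery on meanders, the scoop, and Wolfrum's connection criterion \cite{wo02}. We need none of these. Later work \cite{firo20,rofi21} recovers the boundary orders from a given Sturm complex of any dimension, but does not realize prescribed complexes. We do not use it either.

Several ingredients are borrowed. The overall plan, from complex to meander and back, is that of Fiedler and Rocha, and our orders are their ZS- and SZS-pairs. Lemma~\ref{lem:drop} is their standard blocking argument; compare \cite[proposition~3.1]{firo3d-1}. Two total orders on the vertices, edges, and faces of a plane bipolar graph already appear in Tamassia and Preparata \cite{tapr90}. Sweeping such a graph face by face is classical; see \cite{fretal95} for background. Ordering cells by signed incidence is an idea of Steiner \cite{st04}. The cores of section~\ref{sec6} and the dual cycle of section~\ref{sec7} are adapted from \cite[section~5]{firo3d-3}. The simplification lies in the direct proof of overlap in proposition~\ref{prop:nec}, the insertion arguments of lemma~\ref{lem:orders} and proposition~\ref{prop:meander}, and the recognition lemma~\ref{lem:sides}.

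Section~\ref{sec2} shows that Sturm 3-balls are templates. Sections~\ref{sec3} and~\ref{sec4} assign a Sturm permutation to each template. Section~\ref{sec5} identifies its attractor and completes the proof of theorem~\ref{thm:main}. Theorem~\ref{thm:examples} is proved in sections~\ref{sec6} and~\ref{sec7}.

\section{From Sturm 3-balls to 3-cell templates}\label{sec2}

\begin{lem}\label{lem:drop}
The following hold in any Sturm attractor.
\begin{itemize}
\item[(i)] If $v\leadsto w$, and the equilibrium $w'$ lies strictly between $v$ and $w$ at one of the boundaries, then $z(w-w')<z(v-w')$.
\item[(ii)] Distinct equilibria $w,w'$ in the same hemisphere $\Sigma^j_\pm(v)$ satisfy $z(w-w')<j$.
\item[(iii)] For $i(v)\ge2$, both arcs $\Sigma^1_\pm(v)$ are directed paths from $\Sigma^0_-(v)$ to $\Sigma^0_+(v)$.
\end{itemize}
\end{lem}

\begin{proof}[\textbf{Proof.}]
Along an orbit $u$ from $v$ to $w$, the difference $u-w'$ vanishes at the boundary at some time. Thus (S1) gives (i). In (ii), one of the two equilibria, say $w'$, lies between $v$ and the other one at $x=0$. Apply (i).

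By (ii), the equilibria of either arc $\Sigma^1_\pm(v)$ are ordered pointwise. Suppose two edges $e<e'$ of the arc start at the same vertex $p$ of the arc. Then $e'\leadsto p$, and (i) gives $z(p-e)<z(e'-e)=0$, which is absurd. Likewise, two edges cannot end at $p$. So the arc is directed. It starts at the lower of its two end points, which is $\Sigma^0_-(v)$.
\end{proof}

\begin{prop}\label{prop:nec}
The Thom-Smale complex of a Sturm 3-ball, labeled by \eqref{eq:table}, is a 3-cell template.
\end{prop}

\begin{proof}[\textbf{Proof.}]
Property (i) of definition~\ref{def:template} is part of (S2).

There are no directed cycles, because equilibria increase along edges. By (S4), every vertex except $h_0^f(1)$ is the head of its predecessor in $h_0^f$. Following edges backwards from $\bN$ therefore leads to $h_0^f(1)$. Hence $h_0^f(1)\le\bN<\cO$ pointwise, and $h_0^f(1)\in\Sigma^0_-(\cO)=\{\bN\}$. The same argument applies to $\bS$. Together with lemma~\ref{lem:drop}(iii) this proves (ii).

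An edge $e$ of $\bW$ lies below $\cO$ at both boundaries, and so does its tail. A meridian vertex lies above $\cO$ at one boundary. So $e$ does not start on a meridian. The flip $\kappa$ gives the other half of (iii).

By $\rho$, it suffices to prove (iv) on $\bL$. Let $G$ be the successor of $\cO$ in $h_0^f$. By (S4) it is a face, and it lies in $\bE$. The path $\Sigma^1_-(G)\subset\clos\bE$ precedes $G$ at $x=0$, and hence precedes $\cO$. It is therefore a segment of $\bL$. Its upper end follows $\cO$ at $x=0$, and must be $\bS$. Thus $G=\fSE$, and $\partial G$ contains the part of $\bL$ from $q:=\Sigma^0_-(G)$ to $\bS$.

Now let $F=\fNW$. Since $F<_1\cO<_1G$, fact (S4) gives
\begin{equation}\label{eq:two}
z(G-F)=z(\cO-F)=2\,.
\end{equation}
Suppose $F$ and $G$ share no edge of $\bL$. Then $\partial F$ follows $\bL$ from $\bN$ and leaves it at a vertex $p\le q$. By (iii), both edges of $\partial F$ at $p$ end at $p$. Therefore $p=\Sigma^0_+(F)$, and $F<p\le q<G$ pointwise. This contradicts \eqref{eq:two}.
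\end{proof}

\section{Hamiltonian pairs in bipolar disks}\label{sec3}

This section is combinatorial. A \emph{bipolar disk} is a finite acyclic directed graph, embedded in a closed disk, with two properties. The boundary circle consists of two directed paths from $\bN$ to $\bS$, called $\bL$ on the left and $\bR$ on the right. Every vertex except $\bN$ has an incoming edge, and every vertex except $\bS$ has an outgoing edge.

\begin{lem}\label{lem:sweep}
In a bipolar disk one can pass from $\bL$ to $\bR$ through directed paths from $\bN$ to $\bS$, as follows. Each step replaces a segment of the current path by a directed path with the same end points, which otherwise lies strictly to the right. The two segments bound a face, and each face occurs in exactly one step.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Let $\gamma\ne\bR$ be the current path. An \emph{ear} is a directed path to the right of $\gamma$ which meets $\gamma$ exactly in its two end points. A suitable piece of $\bR$ is an ear. By acyclicity, an ear runs from an earlier to a later vertex of $\gamma$. Together with the segment of $\gamma$ between them it bounds a disk. Choose an ear whose disk is minimal.

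Suppose this disk has an interior edge. Extend the edge backwards and forwards to a directed path, until it meets the boundary of the disk. Where it meets the ear, continue along the ear to $\gamma$. By acyclicity we obtain another ear, with a smaller disk. This is impossible, so the disk is a single face. Move $\gamma$ across it, and repeat until no face is left.
\end{proof}

We call this procedure a \emph{sweep}. It shows that a bipolar disk is a regular cell complex. The old and the new segment, without their common end points, are the \emph{left side} and the \emph{right side} of the face. They only depend on the embedding. An edge of $\bL$ lies in no right side, and any other edge lies in exactly one. The same holds for $\bR$ and left sides.

\begin{lem}\label{lem:orders}
The cells of a bipolar disk possess total orders $h_0,h_1$ with the following properties.
\begin{itemize}
\item[(a)] In both orders, each edge comes after its tail and before its head.
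\item[(b)] In $h_0$, each face comes after its left side and before its right side. In $h_1$, it comes after its right side and before its left side.
\item[(c)] Any two neighbors in either order are an edge and one of its end points, or a face and one of its edges.
\item[(d)] No two upper arcs cross.
\end{itemize}
Each order is the only one which satisfies (a) and (b).
\end{lem}

\begin{proof}[\textbf{Proof.}]
We construct the orders along a sweep. Start with the order of the path $\bN,\bL,\bS$ for both. Suppose (a)--(d) hold for the cells swept so far. Let the next face $F$ have left side $\ell_1,\dots,\ell_s$ and right side $y_1,\dots,y_t$, both running from $p$ to $q$. These lists alternate between edges and vertices, and begin and end with edges.

The edges $\ell_1,\ell_s$ are not in the left side of any earlier face. By (a)--(c), therefore, $\ell_s$ directly precedes $q$ in $h_0$, and $\ell_1$ directly follows $p$ in $h_1$. Insert the new cells there:
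\begin{equation}\label{eq:insert}
\begin{aligned}
h_0&:\quad \dots,\ell_s,\ F,y_1,\dots,y_t,\ q,\dots\\
h_1&:\quad \dots,p,\ y_1,\dots,y_t,F,\ \ell_1,\dots
\end{aligned}
\end{equation}
This preserves (a)--(c). The upper arcs are the arcs which start at cells of even dimension. So the old upper arcs are unchanged, and the new ones are $Fy_1,\ y_2y_3,\dots,y_{t-1}y_t$. They lie inside the inserted interval of $h_1$ and do not cross each other. This proves (d).

By (c), each pair of neighbors is ordered by (a) or (b). This proves uniqueness.
\end{proof}

Uniqueness shows that left-right reflection exchanges $h_0$ and $h_1$. Reflection together with reversal of all edges reverses both orders. From (a)--(c) we read off two rules for $h_0$.
\begin{itemize}
\item[(R1)] A face directly follows the last edge of its left side, and directly precedes the first edge of its right side.
\item[(R2)] An edge directly follows its tail, unless it is the first edge of a right side. It directly precedes its head, unless it is the last edge of a left side.
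\end{itemize}
For $h_1$, the same rules hold with left and right exchanged.

\section{From 3-cell templates to meanders}\label{sec4}

Let $\cC$ be a 3-cell template. Draw each closed hemisphere with $\bL$ on the left and $\bR$ on the right. Both are bipolar disks. Let $h^\bW_\iota,h^\bE_\iota$ be their orders. We claim
\begin{equation}\label{eq:ends}
\begin{aligned}
h_0^\bW&=(\dots,\fNE,\bR,\bS)\,,&\qquad h_0^\bE&=(\bN,\bL,\fSE,\dots)\,,\\
h_1^\bW&=(\dots,\fNW,\bL,\bS)\,,&\qquad h_1^\bE&=(\bN,\bR,\fSW,\dots)\,.
\end{aligned}
\end{equation}
By trivial equivalences it suffices to consider $h_0^\bW$. The first edge of $\bR$ directly follows $\fNE$, by (R1). Each edge of $\bR$ directly precedes its head, by (R2). Each vertex of $\bR$ directly precedes an outgoing edge. By definition~\ref{def:template}(iii), this is the next edge of $\bR$. This proves \eqref{eq:ends}.

We now join the orders of the two hemispheres through $\cO$:
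\begin{equation}\label{eq:glue}
\begin{aligned}
h_0&:=(h_0^\bW\text{ up to }\fNE,\ \ \cO,\ \ h_0^\bE\text{ from }\fSE\text{ on})\,,\\
h_1&:=(h_1^\bW\text{ up to }\fNW,\ \ \cO,\ \ h_1^\bE\text{ from }\fSW\text{ on})\,.
\end{aligned}
\end{equation}
By \eqref{eq:ends}, these are total orders of all cells, and they restrict to the given orders on either closed hemisphere. In particular (a) and (b) remain valid. So does (c), except for the faces next to $\cO$. Moreover
\begin{equation}\label{eq:halves}
\bW\cup\bL\ <_0\ \cO\ <_0\ \bE\cup\bR\,,\qquad
\bW\cup\bR\ <_1\ \cO\ <_1\ \bE\cup\bL\,.
\end{equation}
As for attractors, $\rho$ exchanges the two orders and $\kappa$ reverses them.

\begin{prop}\label{prop:meander}
The permutation $\sigma(\cC):=h_0^{-1}\circ h_1$ is a Sturm permutation. Its Morse numbers are the dimensions of the cells.
\end{prop}

\begin{proof}[\textbf{Proof.}]
We verify (S3). Both orders run from $\bN$ to $\bS$. Consider the neighbors $h_0(j),h_0(j+1)$, and let $d$ be the larger of their dimensions. By (a), (b), and \eqref{eq:halves}, the sign in \eqref{eq:morse} is $(-1)^{d+1}$. Also $j+1\equiv\dim h_0(j) \pmod 2$. So the right-hand side of \eqref{eq:morse} is $+1$ if the dimension increases, and $-1$ if it decreases. Hence the Morse numbers are the dimensions.

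The flip $\kappa$ exchanges upper and lower arcs. It therefore remains to show that upper arcs do not cross.

Let $\bR'$ be the right side of $\fNE$, and $\bR''$ the right side of $\fSW$. By \eqref{eq:ends} and (b), they are an initial and a final segment of $\bR$, respectively. By definition~\ref{def:template}(iv), they share an edge. The rules for $h_1^\bW$ show that $h_1$ begins with $\bN,\bR',\fNE$. The interval of $h_1$ from $\fNE$ to $\cO$ is therefore
$$X=\bW\cup(\bR\setminus\bR')\cup\{\cO\}\,.$$
There are three kinds of upper arcs which start in $X$.
\begin{itemize}
\item The arc from $\fNE$ to $\cO$ joins the two ends of $X$.
\item Any other upper arc which starts in $\bW$ is an arc of $h_0^\bW$. It does not end on $\bR$, by \eqref{eq:ends}. It does not end on $\bL$, because edges of $\bL$ directly follow their tails. So it ends in $\bW$.
\item A vertex of $\bR\setminus\bR'$ belongs to $\bR''$, by overlap. By (R2) in $\clos\bE$, its arc leads to the next edge of $\bR$. By \eqref{eq:ends}, this is also an arc of $h_0^\bW$.
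\end{itemize}
All these arcs end in $X$. They cover $X$, because the dimensions along $X$ alternate in parity, from even to odd. They do not cross, by (d) for $\clos\bW$.

The remaining upper arcs have both ends outside the interval $X$. They cannot cross the arcs inside. They are all arcs of $h_0^\bE$: those which start at $\bN$ or on $\bL$ lead to the next edge of $\bL$, and the others belong to $h_0^\bE$ by \eqref{eq:glue}. By (d) for $\clos\bE$, they do not cross each other.
\end{proof}

\section{From meanders to Sturm 3-balls}\label{sec5}

Let $\cC$ be a 3-cell template, and let $f$ be any nonlinearity with $\sigma_f=\sigma(\cC)$. Identify the equilibrium $h_0^f(j)$ with the cell $h_0(j)$. Then $h_\iota^f=h_\iota$, and Morse indices are cell dimensions. We have to show that $\cC_f$ and $\cC$ have the same incidences.

\begin{lem}\label{lem:sides}
For each face $F$, the directed paths $\Sigma^1_-(F)$ and $\Sigma^1_+(F)$ in $\cC_f$ consist of the same cells, in the same order, as the left and the right side of $F$ in $\cC$.
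\end{lem}

\begin{proof}[\textbf{Proof.}]
Apply trivial equivalences to both $\cC$ and $f$. This reduces the claim to the right side $y_1,\dots,y_t$ of a face $F$ in $\bW$. The rules (R1), (R2) give the following neighbors.
\begin{itemize}
\item[(1)] In $h_1$, the edge $y_t$ directly precedes $F$, and any other edge $y_j$ directly precedes $y_{j+1}$.
\item[(2)] A vertex $y_j$ directly precedes $y_{j+1}$: in $h_0$ if $y_{j+1}\in\bW$, and in $h_1$ if $y_{j+1}\in\bR$.
\item[(3)] The edge $y_1$ directly follows $F$ in $h_0$, or else $F=\fNE$ and $y_1$ directly follows $\bN$ in $h_1$.
\end{itemize}
Indeed, these hold for $h_\iota^\bW$, and they only involve the parts of $h_\iota^\bW$ which are retained in \eqref{eq:glue}.

Put $P:=\Sigma^1_+(F)$. An equilibrium in $\partial W^u(F)$ belongs to $P$ if, and only if, it lies above $F$ at $x=0$ and below $F$ at $x=1$. By (b), all $y_j$ satisfy these two inequalities. We show by descending induction on $j$ that $P$ ends with $y_j,\dots,y_t$.

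By (1) and (S4), we have $F\leadsto y_t$. So $y_t\in P$. A later cell of $P$ would lie between $y_t$ and $F$ at $x=1$. Hence $y_t$ is the last cell of $P$.

Suppose $P$ ends with $y_{j+1},\dots,y_t$. If $y_j$ is a vertex, then (2) and (S4) make it the tail of $y_{j+1}$ in $\cC_f$. So it lies in $\partial W^u(F)$, and it is the preceding cell of $P$.

If $y_j$ is an edge, let $e$ be the edge of $P$ which ends at the vertex $y_{j+1}$. Suppose $e\neq y_j$. Then (1) implies
$$e<_1y_j<_1y_{j+1}<_1F\,.$$
Apply lemma~\ref{lem:drop}(i) to $e\leadsto y_{j+1}$ and to $F\leadsto e$, both times with $w'=y_j$. We obtain
\begin{equation}\label{eq:squeeze}
0\le z(y_{j+1}-y_j)<z(e-y_j)<z(F-y_j)=z(F-y_{j+1})=1\,.
\end{equation}
The first equality is (S4): the cells $y_j,y_{j+1}$ are neighbors at $x=1$, and both lie above $F$ at $x=0$. But no integer lies strictly between $0$ and $1$. Hence $e=y_j$, and the induction is complete.

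Finally, an edge of $P$ before $y_1$ would lie between $F$ and $y_1$ at $x=0$, and between $\bN$ and $y_1$ at $x=1$. This is excluded by (3).
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:main}.}]
The first claim is proposition~\ref{prop:nec}.

\emph{Realization.} Given $\cC$, proposition~\ref{prop:meander} provides $f$ with $\sigma_f=\sigma(\cC)$. We show by induction along $h_0$ that each edge $e$ has the same tail in $\cC_f$ as in $\cC$. If $e$ directly follows its tail in $\cC$, this is (S4). Otherwise $e$ directly follows a face $F$, and is the first edge of its right side. The first edge $e'$ of the left side of $F$ comes earlier in $h_0$. The edges $e,e'$ have a common tail in $\cC$. By lemmas~\ref{lem:sides} and~\ref{lem:drop}(iii), they also have a common tail in $\cC_f$. This completes the induction. The heads agree as well, by $\kappa$.

Together with lemma~\ref{lem:sides}, this shows that the two 2-skeleta have the same incidences. Regular cell complexes are determined by their incidences, up to cell-preserving homeomorphism. So the 2-skeleton of $\cC_f$ is a 2-sphere. It contains the 2-sphere $\partial W^u(\cO)$, and therefore equals it. Thus $\cA_f$ is a Sturm 3-ball, and $\cC_f\cong\cC$.

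By \eqref{eq:halves}, the cells with odd zero number relative to $\cO$ are those of $\bL$ and $\bR$, with signs $-$ and $+$. Hence $(\bL,\bR)=(\Sigma^1_-,\Sigma^1_+)$, and the end points are $(\bN,\bS)=(\Sigma^0_-,\Sigma^0_+)$. The remaining cells of the sphere have zero number two, with signs given by \eqref{eq:halves}. This proves \eqref{eq:table}.

\emph{Uniqueness.} The argument above applies to every $f$ with $\sigma_f=\sigma(\cC)$. It therefore only remains to prove $\sigma_f=\sigma(\cC_f)$ for every Sturm 3-ball.

By lemma~\ref{lem:drop}(iii), the paths $\Sigma^1_\pm(F)$ are the two sides of the face $F$, in some order. We show that $\Sigma^1_+(F)$ is the right side, by induction along a sweep of the hemisphere of $F$. Suppose instead that an edge $e$ of the left side lies in $\Sigma^1_+(F)$. Then $F<_0e<_1F$ in the boundary orders of $f$.

If $e\in\bL$, then $e<_0\cO<_1e$. Hence $F<_0\cO<_1F$, which is impossible in $\bW$ and in $\bE$. Otherwise $e$ lies in the right side $\Sigma^1_+(F')$ of an earlier face $F'$ in the same hemisphere. One of $F,F'$ lies between the other and $e$ at $x=0$. Lemma~\ref{lem:drop}(i) gives $z(F-F')>1$, contrary to lemma~\ref{lem:drop}(ii).

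Consequently the boundary orders $h_\iota^f$ satisfy (a), (b), and \eqref{eq:halves}. These relations order every pair of neighbors in \eqref{eq:glue}. Therefore $h_\iota^f=h_\iota$.
\end{proof}

\section{Sturm 3-balls with at most 13 equilibria}\label{sec6}

By theorem~\ref{thm:main}, we only have to count templates. We first restate the overlap condition.

\begin{lem}\label{lem:overlap}
Assume (i)--(iii) of definition~\ref{def:template}. Then (iv) holds if, and only if, on each meridian all tails of edges of $\bE$ come strictly before all heads of edges of $\bW$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
The derivation of \eqref{eq:ends} did not use (iv). It shows that the edges of $\fNE$ on $\bR$ form an initial segment. This segment ends at the first head of an edge of $\bW$ on $\bR$, or else at $\bS$. Likewise, the edges of $\fSW$ on $\bR$ form a final segment. It starts at the last tail of an edge of $\bE$ on $\bR$, or else at $\bN$. This proves the claim for $\bR$. For $\bL$, apply $\rho$.
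\end{proof}

Let $m,n\geq1$ count the edges of $\bL,\bR$, and $k_\bW,k_\bE\geq0$ the edges of $\bW,\bE$. Euler's formula gives
\begin{equation}\label{eq:count}
N=2(m+n+k_\bW+k_\bE)+3\,.
\end{equation}
In $\clos\bE$, contract all meridian edges except the two which end at $\bS$. Then delete those two. The resulting \emph{core} has $k_\bE$ edges. Unless $k_\bE=0$, it is a plane acyclic graph with a single source and a single sink, both on the outer face.

To recover $\bE$, we have to assign a tail to each edge which leaves the source of the core. Taken from left to right, these tails form a weakly monotone sequence among the $m+n-1$ vertices on the arc which runs backwards along $\bL$, through $\bN$, and forwards along $\bR$. Any such sequence produces a bipolar disk which satisfies definition~\ref{def:template}(iii). It is a regular complex, by lemma~\ref{lem:sweep}. The hemisphere $\bW$ has the same description, with reversed edges. The two hemispheres only interact through lemma~\ref{lem:overlap}.

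\begin{proof}[\textbf{Proof of theorem~\ref{thm:examples}(i).}]
By \eqref{eq:count}, we have $m+n+k_\bW+k_\bE\le5$. So each core has at most three edges.

There is one core with no edge, and one with a single edge. The cores with two edges are the path and the double edge. There are six cores with three edges: the path, the triple edge, a double edge preceded or followed by a single edge, and the triangle in its two mirror images. To see this, sort by the number $0,1,2$ of non-polar vertices. (The counts $1,2,6$ are Baxter numbers; see \cite{bbf10}.)

By $\rho$ we may assume $m\le n$, and by $\kappa\rho$ we may assume $k_\bW\le k_\bE$. The only remaining identifications are by $\rho$ if $m=n$, and by $\kappa\rho$ if $k_\bW=k_\bE$. Table~\ref{tbl:small} lists the result. Its entries arise as follows.

If $k_\bW=k_\bE=0$, there is nothing to choose. If $m=n=1$, we only choose the cores, and $\rho$ identifies the two triangles. For $(k_\bW,k_\bE)=(0,1)$, we choose one of $m+n-1$ tails. Here $\rho$ identifies two of the three choices for $m=n=2$.

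Two entries remain, both with $(m,n)=(1,2)$. Let $r$ be the vertex of $\bR$. For $(k_\bW,k_\bE)=(0,2)$, the path starts at $\bN$ or $r$, and the double edge at $(\bN,\bN)$, $(\bN,r)$, or $(r,r)$. This gives five cases. For $(k_\bW,k_\bE)=(1,1)$, lemma~\ref{lem:overlap} allows at most one of the two edges to meet $r$. The two cases where one edge does are identified by $\kappa\rho$. This gives two cases.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$(k_\bW,k_\bE)$ & $N=7$ & $N=9$ & $N=11$ & $N=13$\\ \hline
$(0,0)$ & $1_{(1,1)}$ & $1_{(1,2)}$ & $1_{(1,3)}+1_{(2,2)}$ & $1_{(1,4)}+1_{(2,3)}$\\
$(0,1)$ & & $1_{(1,1)}$ & $2_{(1,2)}$ & $3_{(1,3)}+2_{(2,2)}$\\
$(0,2)$ & & & $2_{(1,1)}$ & $5_{(1,2)}$\\
$(1,1)$ & & & $1_{(1,1)}$ & $2_{(1,2)}$\\
$(0,3)$ & & & & $5_{(1,1)}$\\
$(1,2)$ & & & & $2_{(1,1)}$\\ \hline
total & 1 & 2 & 7 & 21
\end{tabular}
\caption{\emph{The 31 templates with at most 13 cells. Subscripts are the meridian lengths $(m,n)$.}}
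\label{tbl:small}
\end{table}

In each case, \eqref{eq:insert} and \eqref{eq:glue} produce the Sturm permutation, so we do not reprint the tables of \cite{firo3d-3}. For example, let $\bL=(a)$ and $\bR=(b,r,b')$, let $\bW$ be a single face $F$, and let an edge $c$ from $r$ to $\bS$ divide $\bE$ into faces $G,G'$, from left to right. Then
$$h_0=(\bN,a,F,\cO,G,b,r,c,G',b',\bS)\,,\qquad
h_1=(\bN,b,r,b',F,\cO,G',c,G,a,\bS)\,.$$
In one-line notation, $\sigma=(1\ 6\ 7\ 10\ 3\ 4\ 9\ 8\ 5\ 2\ 11)$.

\section{Platonic solids}\label{sec7}

We first locate the poles and meridians. Afterwards we orient the remaining edges.

\begin{lem}\label{lem:shape}
Consider a template on a Platonic solid, with $\eta\ge2$. Up to trivial equivalences, one of the following holds.
\begin{itemize}
\item[(A)] The solid is an octahedron or icosahedron. The hemisphere $\bW$ consists of the two faces at an edge from $\bN$ to $\bS$.
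\item[(B)] The solid is a tetrahedron, cube, or dodecahedron. The hemisphere $\bW$ consists of the two faces at an edge from $\bN$ to the last vertex $y$ of $\bR$.
\item[(C)] The solid is a cube, and $\eta=\delta=3$. There is exactly one such template.
\end{itemize}
\end{lem}

\begin{proof}[\textbf{Proof.}]
If $\fNW=\fNE$, the two sides of this face lie in $\bL$ and $\bR$, by \eqref{eq:ends}. They can only meet again at $\bS$, so $\bW$ is a single face. The same applies to $\bE$. Hence $\eta\geq2$ implies that the four faces $\fNW,\fNE,\fSW,\fSE$ are distinct. Let $e_\bL\in\bL$ and $e_\bR\in\bR$ be shared edges, as in definition~\ref{def:template}(iv).

\emph{Octahedron and icosahedron.} All faces are triangles. If $e_\bL$ contains a pole, then $\fNW$ or $\fSE$ contains both poles. Otherwise the ends of $e_\bL$ are adjacent common neighbors of the two poles. The same alternative holds for $e_\bR$.

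Suppose the poles are not adjacent. Then they have four common neighbors, two on each meridian. This is impossible in the icosahedron. In the octahedron, some edge would join a vertex of $\bL$ to a vertex of $\bR$, contrary to definition~\ref{def:template}(iii).

So an edge $e$ joins the poles. In both solids, the two common neighbors of adjacent vertices are not adjacent. Therefore $e$ belongs to one of $\fNW,\fSE$, and to one of $\fNE,\fSW$. If $e$ were a meridian, one of these two pairs would already be the two faces at $e$. This would contradict the distinctness of the four faces. By $\kappa$, we may thus assume $e\in\bW$. Then $\fNW$ and $\fNE$ are the faces at $e$, and their other sides are $\bL$ and $\bR$. This is case (A).

\emph{Tetrahedron, cube, and dodecahedron.} All vertices have degree three. The third edge $e_\bN$ at $\bN$ lies in $\bW$, between $\fNW$ and $\fNE$. The third edge $e_\bS$ at $\bS$ lies in $\bE$, between $\fSW$ and $\fSE$. Thus $\fNW,\fNE,\fSW,\fSE$ is a 4-cycle in the dual graph, across the edges $e_\bN,e_\bR,e_\bS,e_\bL$. Each meridian crosses this cycle once. So the cycle divides the vertices into sets $U\ni\bN$ and $V\ni\bS$, which are joined by exactly these four edges.

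The dual graph is that of a tetrahedron, octahedron, or icosahedron. All its triangles are faces. Each of its 4-cycles has a chord, except for the equators of the octahedron. For the icosahedron, note that two non-adjacent vertices have at most two common neighbors, and that these are adjacent.

If there is a chord, then $U$ or $V$ consists of two adjacent vertices. By $\kappa$, assume $V=\{y,\bS\}$. The edge from $y$ to $\bS$ is not $e_\bS$, so it is a meridian edge. By $\rho$, assume it lies in $\bR$. The other two edges at $\bS$ are then $e_\bS$ and $e_\bL$. Hence $e_\bN$ ends at $y$. By definition~\ref{def:template}(iii), following any edge of $\bW$ backwards leads to $\bN$, within $\bW$, and hence through $e_\bN$. So $e_\bN$ is the only edge of $\bW$. This is case (B).

If the cycle is an equator, then $U$ and $V$ are opposite squares of the cube. They are joined by $e_\bN,e_\bR,e_\bS,e_\bL$, in this cyclic order. So the poles are antipodes. The disjoint meridians are forced to be the paths of three edges with middle edges $e_\bL$ and $e_\bR$. Two vertices remain: the head of $e_\bN$ in $\bW$, and the tail of $e_\bS$ in $\bE$. Definition~\ref{def:template}(iii) directs their other edges. The result is a template, by lemma~\ref{lem:overlap}. This is case (C).
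\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:examples}(ii)--(iv).}]
If $\eta=1$, we take $\bW$ to be the single face. Both poles lie on its boundary. Hence $\delta=1$ for triangles, and $\delta\le2$ for squares and pentagons. In case (A) we have $\delta=1$. In case (B), $\delta=1$ for the tetrahedron. It equals $2$ for the cube and the dodecahedron, which have no triangles. For the dodecahedron, $\bN$ and $y$ are opposite on a meridian circle of eight edges. So the meridians have three and five edges. This proves all restrictions in the theorem.

Case (C) is settled. In each other case, the position of $\bW,\bN,\bS$ is determined by $(\eta,\delta)$, up to a symmetry of the solid. All directions in $\clos\bW$ are then fixed. The overlap condition holds automatically, by lemma~\ref{lem:overlap}. Indeed, the only possible head of an edge of $\bW$ on a meridian is the vertex $y$ of case (B). It is the last vertex of $\bR$, and it meets no edge of $\bE$.

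Edges of $\bE$ at $\bS$ must point towards $\bS$. All other edges of $\bE$ which meet the meridian circle must point away from it. There is no conflict: the only chord of the circle in $\bE$ occurs in case (B) for the tetrahedron, and it ends at $\bS$. It remains to orient the graph $I$ spanned by the vertices of $\bE$. We need an acyclic orientation of $I$ which leaves each of its vertices with an incoming and an outgoing edge in the solid.

For the tetrahedron, $I$ is a point or empty, and there is no choice.

For the octahedron and $\eta=1$, the graph $I$ is a triangle. Each vertex receives an edge from the circle. Only the antipode of $\bS$ has no edge to $\bS$. So we may choose any of the four linear orders of $I$ in which that antipode is not last. For $\eta=2$, the graph $I$ is an edge, which must start at the antipode of $\bS$.

For the cube and $\eta=1$, the graph $I$ is a square. One vertex is adjacent to $\bS$, and the other three receive an edge from the circle. The neighbor of $\bS$ must be the only sink of $I$. The orientation is then determined by its source, which is any of the other three vertices. For $\delta=1$, no nontrivial symmetry fixes $\bW,\bN,\bS$, and we obtain three templates. For $\delta=2$, a reflection identifies two of the three choices. For $\eta=2$, the graph $I$ is an edge, which must end at the neighbor of $\bS$. This completes table~\ref{tbl:platonic}.

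For the icosahedron and the dodecahedron we have to prove existence. Contract all vertices of the meridian circle, except $\bS$, to a single vertex $s$. The resulting graph is 2-connected. Indeed, deleting $s$ leaves the graph spanned by $I$ and $\bS$, which is connected in each of the five configurations. Deleting any other vertex does not disconnect the solid, and hence does not disconnect the contracted graph. By the theorem of Lempel, Even, and Cederbaum \cite{lec67}, a 2-connected graph with an edge $st$ has an acyclic orientation with unique source $s$ and unique sink $t$. With $t=\bS$, this provides the required orientation of $I$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc|cccc}
solid & \multicolumn{2}{c|}{tetrahedron} & \multicolumn{2}{c|}{octahedron} & \multicolumn{4}{c}{cube}\\ \hline
$(\eta,\delta)$ & $(1,1)$ & $(2,1)$ & $(1,1)$ & $(2,1)$ & $(1,1)$ & $(1,2)$ & $(2,2)$ & $(3,3)$\\
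number & 1 & 1 & 4 & 1 & 3 & 2 & 1 & 1
\end{tabular}
\caption{\emph{The Sturm tetrahedra, octahedra, and cubes, up to trivial equivalences.}}
\label{tbl:platonic}
\end{table}

\section{Conclusion and outlook}\label{sec8}

The conditions on a 3-cell template play separate roles in the proof. Bipolarity orders the cells of each hemisphere. The edge directions at the meridians allow the orders to be joined through $\cO$. Overlap makes the resulting pair a meander. Once the meander exists, the inequalities \eqref{eq:squeeze} force the attractor to have the prescribed cells.

Lemma~\ref{lem:drop} holds in any dimension, but the sweep of section~\ref{sec3} is planar. An extension to Sturm balls of dimension four or more would need a substitute for that step. We have not attempted this here.

\end{document}
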